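\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Y}{\mathbf Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Honest credible balls of oracle size for sieve priors with a nugget}
\author{Claude}
\date{Autonomous unpublished manuscript}

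\begin{document}
\maketitle

\begin{abstract}
Rousseau and Szab\'o proved that credible balls from sieve priors cover polished tail parameters after inflation by a multiple of $\sqrt{\log n}$. The resulting diameter exceeds the minimax rate by a power of $\log n$. We construct a hierarchical sieve prior whose ordinary credible balls need no inflation and have oracle radius, with no logarithmic loss. A single prior gives coverage tending to one over every polished tail class. With another tuning no tail condition is needed: the balls are honest over a whole smoothness class of order $\beta_0>1/2$ and have minimax size for all $\beta\in[\beta_0,2\beta_0]$, the largest possible range. Both results follow from one theorem, whose tail condition is sharp in order. The theorem assumes a local expansion of the likelihood, which we verify in regression, classification, and density estimation with log-linear and histogram priors.
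\end{abstract}

\section{Introduction}

A credible set is useful to a frequentist if it contains the true parameter with high probability and is not larger than necessary. In nonparametric models the first property can fail even for conjugate priors \cite{cox,freedman}. When the smoothness is unknown, the two properties conflict for every method. An $L_2$-confidence set that is honest over a smoothness class of order $\beta_0$ has diameter at least of order $n^{-2\beta_0/(4\beta_0+1)}$, however smooth the truth is \cite{li,baraud,cailow,rvdv}. Adaptation to the rate $n^{-\beta/(2\beta+1)}$ is therefore limited to $\beta\le2\beta_0$, unless some parameters are discarded \cite{bullnickl,nicklszabo}. Frequentist sets that reach this limit are built from estimates of the risk; see \cite{mukherjee,aronow} for binary regression.

Bayesian results are most complete in Gaussian sequence models. Szab\'o, van der Vaart and van Zanten \cite{svz} introduced the polished tail condition and proved coverage under it. Belitser \cite{belitser} obtained oracle radii under the weaker excessive bias restriction; see also \cite{belnur}. In these results the credible ball is inflated by a constant that depends on the class to be covered. Without such a restriction, \cite{svzhonest} showed that a hyper-prior on the regularity does not give honest adaptive balls on $[\beta_0,2\beta_0]$. They reached that range by tuning the prior with a risk estimator and inflating the ball. Rousseau \cite{rousseau} asked whether a prior can be designed whose unmodified credible regions behave well on a set comparable to that of \cite{bullnickl}.

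Outside conjugate models the main general result is Theorem 1 of Rousseau and Szab\'o \cite{RS}. For sieve priors and polished tail parameters, it gives coverage $1-\eps$ after inflation by $L\sqrt{\log n}$, where $L$ depends on $\eps$ and on the polished tail constants. The diameter is then of order
\[
n^{-\beta/(2\beta+1)}(\log n)^{1/2+\beta/(2\beta+1)}.
\]
They show that this inflation is necessary for their priors in regression, so the prior or the centre has to change. As one remedy they suggest, without proof, a block prior in the spirit of Gao and Zhou \cite{gaozhou}.

We change the prior, keep the posterior mean as centre, and obtain the following.
\begin{enumerate}
\item The radius is of oracle order, and hence minimax with no logarithmic factor.
\item No inflation is needed, and the prior does not depend on the polished tail constants.
\item The polished tail condition is replaced by a much weaker one, whose order cannot be improved. For a suitable tuning it holds on the whole smoothness class. This answers the question of \cite{rousseau} on the range $[\beta_0,2\beta_0]$.
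\end{enumerate}
To our knowledge, honest adaptation on that range by a hierarchical Bayes credible ball is new even for Gaussian observations.

Our prior has two parts. The first is a $k$-dimensional vector $\vartheta$ with blockwise Gaussian scale mixtures, an idea we take from \cite{gaozhou}. The second is a \emph{nugget}: Gaussian noise with a random total variance of order $v/n$, spread over $K\gg k$ coordinates. Its role can be seen from a heuristic computation in the white noise model. If $\Delta=n\|\vartheta-\theta_0\|^2$ is much larger than $k$, then the marginal log-likelihood of $v$ is about $(2v\Delta-v^2)/(4K)$, with noise of order $v/\sqrt K$. So for $K\lesssim k^2$ the posterior chooses $v\approx\Delta$, and the unexplained bias reappears as posterior spread. This is a Bayesian counterpart of the risk estimation in \cite{baraud,cailow,rvdv}.

\subsection{Setup and notation}

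The observation $\Y$ has law $P_{\theta_0}$ in a dominated model with log-likelihood $\ell_n$. The parameter space is a linear subspace of $\ell_2$ containing $\RR^n$, where $\RR^k$ is identified with the sequences that vanish after coordinate $k$. We write $\|\cdot\|$ for the $\ell_2$-norm and $\theta_{[k]}$ for the projection of $\theta$ on $\RR^k$. The squared bias is $b(k)=\|\theta_0-\theta_{0,[k]}\|^2$, with $b(x)=b(\lfloor x\rfloor)$ for real $x$. The smoothness classes
\[
\cB^\beta(L)=\{\theta_0:\ \|\theta_0\|\le L,\ b(k)\le L^2k^{-2\beta}\text{ for all }k\ge1\}
\]
contain the Sobolev balls $\{\sum_jj^{2\beta}\theta_j^2\le L^2\}$. Throughout, $\theta_0$ ranges over a set $\Theta_0\subset\cB^{\beta_0}(L_0)$ with $\beta_0>1/2$, as in the applications of \cite{RS}.

The parameter represents a function $f_\theta=\sum_j\theta_j\phi_j$, and we put $\|\theta\|_\infty=\sup_x|f_\theta(x)|$. We assume that, for a constant $\kappa\ge1$ and a set $\mathcal X_n$ of at most $n^\kappa$ points,
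\begin{equation}\label{basis}
\sup_x\sum_{j\le k}\phi_j(x)^2\le\kappa k\quad(k\ge1),\qquad
\|a\|_\infty\le2\max_{x\in\mathcal X_n}|f_a(x)|\quad(a\in\RR^n).
\end{equation}
The trigonometric and Haar bases satisfy this. By Cauchy--Schwarz and summation over dyadic blocks,
\begin{equation}\label{sup}
\|a\|_\infty\le\sqrt{\kappa k}\,\|a\|\quad(a\in\RR^k),\qquad
\|\theta_0-\theta_{0,[k]}\|_\infty\lesssim k^{1/2-\beta_0}.
\end{equation}

\section{Main results}\label{sec:main}

Let $m$ be a power of two with $\log^2n\le m\le n^{1/3}$. Let $\bar k$ be the largest power of two below $\sqrt n/\log^2n$, and $\cK=\{m,2m,4m,\dots,\bar k\}$. Choose integers $K_k$, nondecreasing in $k\in\cK$, with
\begin{equation}\label{Kk}
k\log n\le K_k\le\min(k^2,\bar K),\qquad \bar K=n^{2/3}/\log n,
\end{equation}
and put $\eta_n=\max_{k\in\cK}K_k/k^2$. Fix an integer $A\ge1$. Let $\Lambda_k$ be the diagonal matrix of order $A^2K_k$ whose first $K_k$ entries equal $1$ and whose other entries equal $1/A$. The prior $\pi$ is the law of $\theta=\vartheta+\xi$, generated as follows.
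\begin{itemize}
\item Draw $k\in\cK$ with probability proportional to $e^{-k}$.
\item Split $\{1,\dots,k\}$ into the blocks $I_0=\{1,\dots,m\}$ and $I_j=\{2^{j-1}m+1,\dots,2^jm\}$. Independently for each block, draw $s_j$ uniformly from the powers of two in $[1,n^2]$, and then $\vartheta_{I_j}\sim N(0,(s_j/n)I)$. Denote the law of $\vartheta\in\RR^k$ by $\pi_{|k}$.
\item Independently of $\vartheta$, draw $v$ uniformly from the set $\cV_k$ of powers of two in $[k,\min(K_k,\bar k)]$, and then $\xi\sim N\big(0,\frac{v}{nK_k}\Lambda_k\big)$.
\end{itemize}
The prior is supported on $\RR^D$ with $D=A^2K_{\bar k}$.

Let $d$ be a semi-metric and $\hat\theta_n$ the posterior mean. As in \cite{RS}, we set
\[
r_\alpha=\inf\{r:\pi(d(\theta,\hat\theta_n)\le r\,|\,\Y)\ge1-\alpha\},\qquad
\hat C(L,\alpha)=\{\theta:d(\theta,\hat\theta_n)\le Lr_\alpha\}.
\]
Our benchmark is the oracle rate
\[
\eps_n^2=\eps_n^2(\theta_0)=\min_{k\in\cK}\Big(b(k)+\frac kn\Big).
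\]
In \cite{RS} the term $k/n$ carries a factor $\log n$. For $\theta_0\in\cB^\beta(L_1)$ with $\beta\ge\beta_0$, balancing the two terms gives
\begin{equation}\label{rate}
\eps_n^2\lesssim n^{-2\beta/(2\beta+1)}+m/n.
\end{equation}

\begin{definition}
For $\delta\in(0,1)$ let $k_\delta=\min\{k\in\cK:b(k)\le\eps_n^2/\delta\}$. We write $\theta_0\in\cT_n(\delta)$ if
\begin{equation}\label{tail}
b(K_{k_\delta})\le\delta\eps_n^2.
\end{equation}
\end{definition}

The polished tail class $\Theta_{\rm pt}(R_0,k_0,\tau)$, with $\tau<1$, is defined by $b(R_0k)\le\tau b(k)$ for all $k\ge k_0$. It asks the bias to drop over every window $[k,R_0k]$. Condition \eqref{tail} asks for one drop, over a window that may be as long as $[k,\eta_nk^2]$. The bias in \cite{RS} is measured in $d$. When that bias is of the same order as $b$, the two polished tail conditions agree up to their constants.

Define the neighbourhoods
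\[
U=\{\theta\in\RR^D:\|\theta-\theta_0\|_\infty\le(\log n)^{-1/2}\},\qquad
V=\{\vartheta\in\RR^{\bar k}:\|\vartheta-\theta_0\|\le n^{-1/4}\}.
\]
We assume the following, uniformly over $\theta_0\in\Theta_0$.

\begin{itemize}
\item[\textbf{A1}] There are a self-adjoint operator $H$ on $\ell_2$ with $\kappa^{-1}I\le H\le\kappa I$ and independent centred vectors $W_1,\dots,W_n\in\RR^D$ with these properties. The covariance of $Z=n^{-1/2}\sum_iW_i$ is the upper left $D\times D$ block of $H$, and $E_{\theta_0}\|W_{i,[k]}\|^p\le C_pk^{p/2}$ for all $p\ge2$ and $k\le D$.

\item[\textbf{A2}] Write $\|u\|_H^2=\ip u{Hu}$ and $R(\theta)=\ell_n(\theta)-\sqrt n\ip Z\theta+\frac n2\|\theta-\theta_0\|_H^2$. There is a sequence $\rho_n\ge0$ with $\rho_n\max_kK_k/k\to0$ such that the following holds with probability tending to one. The function $R$ is continuously differentiable on $U$, and for all $\theta=\theta_0+u\in U$ and $a\in\RR^D$,
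\[
|\ip{\nabla R(\theta)}a|\le n\|u\|\Big(\kappa\min\{\|a\|\|u\|_\infty,\|a\|_\infty\|u\|\}+\rho_n\|a\|\Big).
\]
Moreover $\ell_n(\theta_{0,[D]})-\ell_n(\theta_0)\ge-\kappa n\eps_n^2$.

\item[\textbf{A3}] With probability tending to one, $\int_{\{\vartheta\notin V\}}e^{\ell_n(\theta)-\ell_n(\theta_0)}d\pi\le e^{-\sqrt n/\log n}$.

\item[\textbf{A4}] If $\|\theta-\theta_0\|_\infty\le1$ and $\|\theta'-\theta_0\|_\infty\le1$, then $\kappa^{-1}\|\theta-\theta'\|\le d(\theta,\theta')\le\kappa\|\theta-\theta'\|$.
\end{itemize}

Here $Z$ is the normalized score and $H$ is the Fisher information, which need not be diagonal. Assumption \textbf{A2} is a Taylor expansion with a third-order remainder. The term $\rho_n$ leaves room for a random Hessian and is zero in our examples. Assumption \textbf{A3} only localizes $\vartheta$ at the slow rate $n^{-1/4}$. It holds automatically for concave log-likelihoods (Proposition~\ref{prop:concave}).

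\subsection{Hierarchical Bayes approach}

\begin{theorem}\label{th:main}
Assume \textbf{A1}--\textbf{A4} and let $\alpha\in(0,1)$. There are constants $c,C,\delta>0$ depending only on $\kappa$, and $\eta_0>0$ depending only on $\kappa$ and $\alpha$, with the following property. If $\eta_n\le\eta_0$, then uniformly over $\theta_0\in\Theta_0$, with probability at least $1-C\eta_n-o(1)$:
\begin{itemize}
\item[(i)] $d(\hat\theta_n,\theta_0)\le C\eps_n$ and $r_\alpha\le C\sqrt A\,\eps_n$;
\item[(ii)] if $\theta_0\in\cT_n(\delta)$, then every $d$-ball of posterior mass at least $1-\alpha$, whatever its centre, has radius at least $c\sqrt A\,\eps_n$.
\end{itemize}
Consequently, with $A_0=(C/c)^2$, whenever $L^2A\ge A_0$ we have
\[
\inf_{\theta_0\in\Theta_0\cap\cT_n(\delta)}P_{\theta_0}\big(\theta_0\in\hat C(L,\alpha)\big)\ge1-C\eta_n-o(1).
\]
In particular $L=1$ suffices if $A\ge A_0$.
\end{theorem}

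The proof is in Section~\ref{sec:proof}.

\begin{remark}
The constant $A$ can be traded against $L$, so it acts as a constant inflation built into the prior. What matters is that $A_0$ depends only on $\kappa$. It does not depend on $n$, on $\alpha$, on the required coverage or on the tail of $\theta_0$. By (ii), any other centre within a constant multiple of $\eps_n$ of $\theta_0$ can be used, after changing $A_0$.
\end{remark}

In the next two corollaries we assume \textbf{A1}--\textbf{A4} for the stated tuning and take $A\ge A_0$.

\begin{corollary}\label{cor:pt}
Take $m\asymp\log^2n$ and $K_k=\lceil k\log n\rceil$. Then, for all $R_0,k_0$ and $\tau<1$,
\[
\inf_{\theta_0\in\Theta_0\cap\Theta_{\rm pt}(R_0,k_0,\tau)}P_{\theta_0}\big(\theta_0\in\hat C(1,\alpha)\big)\to1.
\]
For all $\beta\ge\beta_0$ and $L_1>0$ there is a constant $C'$ such that
\[
\inf_{\theta_0\in\Theta_0\cap\cB^\beta(L_1)}P_{\theta_0}\big(\diam\hat C(1,\alpha)\le C'n^{-\beta/(2\beta+1)}\big)\to1.
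\]
\end{corollary}

\begin{proof}
Here $\eta_n=O(1/\log n)$. Fix $j$ with $\tau^j\le\delta^2$. Once $m\ge k_0$ and $\log n\ge R_0^j$, we have $b(K_{k_\delta})\le\delta^2b(k_\delta)\le\delta\eps_n^2$. Apply Theorem~\ref{th:main} and \eqref{rate}.
\end{proof}

\begin{corollary}\label{cor:honest}
Let $\eps>0$, and take $K_k=\lfloor\min(\eta k^2,\bar K)\rfloor$ for a small enough constant $\eta=\eta(\kappa,\alpha,\eps)$.
\begin{itemize}
\item[(a)] The ball $\hat C(1,\alpha)$ has asymptotic coverage at least $1-\eps$, uniformly over the $\theta_0\in\Theta_0$ with $b(\eta k_\delta^2)\le\delta\eps_n^2$.
\item[(b)] Let $m$ be the smallest power of two above $Bn^{1/(4\beta_0+1)}$, for a large enough constant $B$. Then
\[
\liminf_n\inf_{\theta_0\in\Theta_0}P_{\theta_0}\big(\theta_0\in\hat C(1,\alpha)\big)\ge1-\eps.
\]
For all $\beta\ge\beta_0$ and $L_1>0$ there is a constant $C'$ such that
\[
\liminf_n\inf_{\theta_0\in\Theta_0\cap\cB^\beta(L_1)}P_{\theta_0}\Big(\diam\hat C(1,\alpha)\le C'\max\{n^{-\frac\beta{2\beta+1}},n^{-\frac{2\beta_0}{4\beta_0+1}}\}\Big)\ge1-\eps.
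\]
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $\eta k_\delta^2\le\bar K$, the stated condition is \eqref{tail}. Otherwise $n\eps_n^2\ge k_\delta\ge\bar K^{1/2}$, because $k_\delta$ is at most the oracle dimension. Since $\beta_0>1/2$ we have $nb(\bar K)=o(\bar K^{1/2})$, so \eqref{tail} holds again.

(b) For $B$ large, $b(\eta k_\delta^2)\le L_0^2(\eta m^2/2)^{-2\beta_0}\le\delta m/n\le\delta\eps_n^2$ for every $\theta_0\in\Theta_0$. Apply (a) and \eqref{rate}.
\end{proof}

The orders in Corollary~\ref{cor:honest} are optimal. The next statement is the classical testing bound \cite{li,baraud,rvdv}, in the form that we need.

\begin{proposition}\label{prop:lower}
Let $\Y\sim N(\theta_0,I/n)$ in $\RR^n$, $m=o(n^{1/(4\beta_0+1)})$ and $\omega_n\to\infty$. Suppose that a confidence set $C_n$ has asymptotic coverage at least $1-\eps$, uniformly over $\{\theta_0\in\cB^{\beta_0}(L_0):b(\omega_nm^2)=0\}$. Then, for every $B>0$,
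\[
\liminf_nP_0\big(\diam C_n\ge B\sqrt{m/n}\big)\ge1-2\eps.
\]
\end{proposition}

At $\theta_0=0$ we have $\eps_n^2=m/n$. Hence no set of oracle size satisfies part (a) with $\eta$ replaced by a diverging sequence. Likewise, the term $n^{-2\beta_0/(4\beta_0+1)}$ in part (b) cannot be lowered.

\subsection{Empirical Bayes approach}

Let $(\hat k,\hat v)$ maximize the penalized marginal likelihood $\pi(k,v)\int e^{\ell_n(\theta)}d\pi(\theta\,|\,k,v)$. Define the centre and the ball from $\pi(\cdot\,|\,\hat k,\hat v,\Y)$ in place of the hierarchical posterior.

\begin{theorem}\label{th:EB}
If $\eta_n=O(1/\log n)$, then Theorem~\ref{th:main} holds for the empirical Bayes posterior. In particular, so does Corollary~\ref{cor:pt}.
\end{theorem}

\section{Application to various models}

We consider the models of \cite{RS}. Their log-likelihoods are concave, which takes care of \textbf{A3}.

\begin{proposition}\label{prop:concave}
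If $\ell_n$ is concave on $\RR^D$, then \textbf{A1} and \textbf{A2} imply \textbf{A3}.
\end{proposition}

\subsection{Regression and classification}\label{sec:reg}

Let $x_1,\dots,x_n$ be fixed design points. Let $\phi_1,\dots,\phi_n$ be functions on the design that satisfy \eqref{basis} and
\[
C_0^{-1}\|a\|^2\le\frac1n\sum_{i=1}^nf_a(x_i)^2\le C_0\|a\|^2,\qquad a\in\RR^n.
\]
The discrete cosine basis is an example. Every function on the design is then $f_\theta$ for a unique $\theta\in\RR^n$, and smoothness refers to these coefficients. We set $\phi_j=0$ for $j>n$.

In \emph{regression}, the $Y_i\sim N(f_{\theta_0}(x_i),1)$ are independent and $d$ is the empirical $L_2$-distance. In \emph{classification}, the $Y_i$ are independent Bernoulli variables with success probabilities $q_{\theta_0}(x_i)$, where $q_\theta=1/(1+e^{-f_\theta})$. There $d^2$ is the average over the design of the squared Hellinger distances.

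\subsection{Density estimation with log-linear and histogram priors}\label{sec:dens}

Let $Y_1,\dots,Y_n$ be independent with density $p_{\theta_0}$ on $[0,1]$, where $p_\theta=e^{f_\theta}/\int e^{f_\theta}$, and let $d$ be the Hellinger distance. We assume that $1,\phi_1,\phi_2,\dots$ are orthonormal and that \eqref{basis} holds. The trigonometric basis gives the usual log-linear model. The Haar basis gives a prior on dyadic histograms, which takes the place of the Dirichlet histograms in \cite{RS}. A positive $\beta$-H\"older density with $1/2<\beta\le1$ has $\theta_0\in\cB^\beta(L)$ in the Haar basis, for some $L$.

\begin{proposition}\label{prop:models}
In all the models of Sections \ref{sec:reg} and \ref{sec:dens}, assumptions \textbf{A1}--\textbf{A4} hold on the whole of $\Theta_0=\cB^{\beta_0}(L_0)$, with $\rho_n=0$ and for every tuning allowed in Section~\ref{sec:main}. In regression, $\kappa$ depends only on the constants of the basis and the design. In the other models it also depends on $\sup_{\Theta_0}\|\theta_0\|_\infty$.
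\end{proposition}

Thus both theorems and both corollaries hold in these models without further assumptions. The propositions are proved in the Appendix.

\section{Discussion}

The logarithmic losses in \cite{RS} come from the prior. Scale mixtures remove the $\log n$ penalty per dimension, and the nugget turns the remaining bias into posterior spread. Together they give credible balls that attain the frequentist limits.

The results have some limitations. Our prior depends on $n$. Our abstract conditions ask for a smooth likelihood, so they neither contain nor are contained in those of \cite{RS}, although they cover the same types of model. The choice $A\ge A_0$ requires a bound on $\kappa$, which outside regression means a bound on $\|f_{\theta_0}\|_\infty$. We have not optimized $A_0$, and the balls are conservative rather than of exact level $1-\alpha$. Finally, \eqref{tail} and the excessive bias restriction of \cite{belitser} extend the polished tail condition in different directions. We do not claim coverage under the latter.

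\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout, $n$ is large. The constants $c,C$ and those in $O(\cdot)$ depend only on $\kappa$; in particular they do not depend on $A$. Constants written $C_A$, and the $o(\cdot)$ terms, may depend on all fixed quantities. They are uniform in $\theta_0$ and in $(k,\vartheta,v)$. Put $N=n\eps_n^2$. By \eqref{rate}, $\log^2n\le m\le N\le n^{1/2-\varrho}$ for some $\varrho>0$.

Given $k\in\cK$, $v\in\cV_k$ and $\vartheta\in\RR^k$, we write $K=K_k$, $K'=A^2K$, $\Lambda=\Lambda_k$ and
\[
\lambda=v/K\le1,\qquad h=\sqrt n(\vartheta-\theta_0),\qquad\Delta=\|h\|^2,\qquad
t_j=\sqrt n(\theta_0-\theta_{0,[j]}),\qquad z=\sqrt n\,\xi.
\]
A priori $z\sim N(0,\lambda\Lambda)$. Note that $h=h_{[j]}-t_j$ for $j\ge k$, and that $\|t_k\|^2=nb(k)\le\Delta$.

Let $H'$ be the upper left $K'\times K'$ block of $H$. Let $G=((\lambda\Lambda)^{-1}+H')^{-1}$, extended by zero to $\ell_2$. We have $AK\le\tr\Lambda\le2AK$, $K\le\tr\Lambda^2\le2K$ and $\lambda\Lambda\le I$. Hence
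\begin{equation}\label{G}
\frac{\lambda\Lambda}{1+\kappa}\le G\le\lambda\Lambda,\qquad
\frac{Av}{1+\kappa}\le\tr G\le2Av,\qquad\tr G^2\le2\lambda v.
\end{equation}
Define
\[
X=\ip Z{GZ}-\tr(GH),\qquad q=\tfrac12\ip{Hh}{GHh},\qquad\mu=G(Z-Hh),\qquad Q=N(\mu,G),
\]
and
\[
\cM(v)=\int\1_U(\vartheta+\xi)\,e^{\ell_n(\vartheta+\xi)-\ell_n(\vartheta)}\,d\pi(\xi\,|\,k,v).
\]
Let $\mathsf P$ be the posterior law of $z$ given $(k,\vartheta,v)$ and $\theta\in U$. We denote the quadratic Wasserstein distance by $\mathsf W$, and put $c_1=1/(8\kappa^2(1+\kappa)^2)$.

The theorem follows from three lemmas. The first compares the model with a Gaussian one, the second gives posterior contraction, and the third locates $v$.

\begin{lemma}\label{lem:exp}
Assume \textbf{A1} and \textbf{A2}. Then $\Var X\le C\lambda v$. With probability tending to one, for all $k\in\cK$, $v\in\cV_k$ and $\vartheta\in V\cap\RR^k$, we have $|X|\le c_1\lambda v+k$ and
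\begin{align}
\ell_n(\vartheta)-\ell_n(\theta_0)&=-\tfrac12\|h\|_H^2+O(\sqrt{k\Delta}+N)+o(\Delta),\label{exp1}\\
\log\cM(v)&=q-\Phi+X/2+O(\lambda\sqrt{k\Delta})+o(1+\lambda\Delta+\lambda v),\label{exp2}\\
\|\mu\|^2&\le C(\Delta+v),\qquad\mathsf W^2(\mathsf P,Q)=o(\Delta+v),\label{exp3}
\end{align}
where $2c_1\lambda v\le\Phi\le C\lambda v$.
\end{lemma}

\begin{lemma}\label{lem:contr}
There is $M=M(\kappa)\ge1$ such that the event $\cG=\{k\le MN,\ \Delta\le MN,\ \theta\in U\}$ satisfies, with probability tending to one,
\[
\pi(\cG^c\,|\,\Y)\le Ce^{-N},\qquad E\big[\|\theta-\theta_0\|\1_{\cG^c}\,\big|\,\Y\big]\le n^{-2}.
\]
\end{lemma}

\begin{lemma}\label{lem:v}
There are $M',\gamma',\delta>0$, depending only on $\kappa$, such that with probability at least $1-C\eta_n-o(1)$,
\[
E\big[(v/N)\1_{\cG\cap\{v>M'N\}}\,\big|\,\Y\big]\le Ce^{-c/\eta_n}
\]
and, if $\theta_0\in\cT_n(\delta)$,
\[
\pi\big(\cG\cap\{v<\gamma'N\}\,\big|\,\Y\big)\le Ce^{-c/\eta_n}.
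\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We work on the event where the three lemmas hold. Choose $\eta_0$ so that the bounds in Lemma~\ref{lem:v} are below $\min(\alpha,1-\alpha)/4$. We may take $M'\ge1$.

Condition on $\cG$ and on $(k,\vartheta,v)$. By \eqref{exp3} we can couple $z\sim\mathsf P$ with $\mu+\zeta_0$, where $\zeta_0\sim N(0,G)$, so that
\begin{equation}\label{couple}
E\|z-\mu-\zeta_0\|^2=o(N+v).
\end{equation}
By \eqref{G} and Chebyshev's inequality, $\|\zeta_0\|^2/\tr G\to1$ in probability, uniformly.

\emph{The centre.} By \eqref{exp3} and \eqref{couple}, the conditional mean of $\sqrt n(\theta-\theta_0)=h+z$ has norm at most $C\sqrt{N+v}$. By Lemma~\ref{lem:v}, $E[v\,|\,\cG,\Y]\le CN$. So $\theta_\cG=E[\theta\,|\,\cG,\Y]$ satisfies $\|\theta_\cG-\theta_0\|\le C\eps_n$, and it lies in the convex set $U$. Lemma~\ref{lem:contr} gives $\|\hat\theta_n-\theta_\cG\|=o(1/n)$, and \eqref{sup} then gives $\|\hat\theta_n-\theta_0\|_\infty\le1$. By \textbf{A4}, $d(\hat\theta_n,\theta_0)\le C\eps_n$.

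\emph{Upper bound on the radius.} If $v\le M'N$, then \eqref{G}, \eqref{exp3} and \eqref{couple} give $\|h+z\|^2\le CAN$ with conditional probability $1-o(1)$. So the posterior mass of $\{d(\theta,\theta_0)\le C\sqrt A\eps_n\}$ exceeds $1-\alpha$. The triangle inequality completes (i).

\emph{Lower bound on the radius.} Let $\gamma'N\le v\le M'N$ and put $r^2=\gamma'AN/(8(1+\kappa))$, so that $4r^2\le\frac12\tr G$. By \eqref{couple} and Anderson's inequality,
\[
\sup_{y\in\ell_2}\mathsf P(\|z-y\|\le r)\le\Pr(\|\zeta_0\|\le2r)+o(N)/r^2=o(1).
\]
By \textbf{A4}, a $d$-ball of radius $r/(2\kappa\sqrt n)$ meets $U$ in a set of $\ell_2$-diameter at most $r/\sqrt n$. Hence, if $\theta_0\in\cT_n(\delta)$, every such ball has posterior mass at most $(1-\alpha)/2+o(1)$. This proves (ii).

Finally, if $L^2A\ge A_0$, then $Lr_\alpha\ge C\eps_n\ge d(\hat\theta_n,\theta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:EB}]
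There are at most $\log^2n$ pairs $(k,v)$, and $(\hat k,\hat v)$ is their posterior mode. Hence $\pi(\cdot\,|\,\hat k,\hat v,\Y)\le(\log^2n)\,\pi(\cdot\,|\,\Y)$. After multiplication by $\log^2n$, the bounds in Lemma~\ref{lem:contr} are $o(1/n)$. Those in Lemma~\ref{lem:v} are $o(1)$, because $\eta_n=O(1/\log n)$. The conditional law $\mathsf P$ is unchanged, so the preceding proof applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:exp}}

\emph{Step 1: the score.} Let $B$ be a symmetric matrix acting on $\RR^j$, $j\le D$. Split $\ip Z{BZ}$ into the terms involving one $W_i$ and the terms involving two. These two sums are uncorrelated, and \textbf{A1} gives
\begin{equation}\label{var}
\Var\ip Z{BZ}\le2\kappa^2\tr B^2+C_4\|B\|_{\rm op}^2\,j^2/n.
\end{equation}
Taking $B=G$ and using $K'=o(n^{2/3})$, we get $\Var X\le C\lambda v$. We claim that with probability tending to one, for all $k$ and $v$,
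\begin{gather}
\|Z_{[k]}\|\le C\sqrt k,\qquad\|(HGZ)_{[k]}\|\le C\lambda\sqrt k,\qquad\|GZ\|^2\le C\lambda v,\qquad|X|\le c_1\lambda v+k,\label{ev1}\\
|\ip Z{t_k}|\le\sqrt k\|t_k\|,\qquad|\ip{HGZ}{t_k}|\le\lambda\sqrt k\|t_k\|,\qquad\|GZ\|_\infty\le\lambda\sqrt n/\log n.\label{ev2}
\end{gather}

Let $P_k$ be the projection on $\RR^k$. Apply Chebyshev's inequality and \eqref{var} with $B=P_k$, $GHP_kHG$, $G^2$ and $G$. The second of these matrices has rank at most $k$ and norm at most $\kappa^2\lambda^2$. Using $K\le k^2$, each bound in \eqref{ev1} fails with probability at most $C/k+C_AK/n$. The first two bounds in \eqref{ev2} concern centred linear forms and fail with probability at most $C/k$.

For the last bound, Rosenthal's inequality gives, for $a\in\RR^{K'}$ and fixed $p\ge6$,
\[
E|\ip aZ|^p\le C_A\|a\|^p(1+n^{1-p/2}K^{p/2})\le C_A\|a\|^p.
\]
Take $a=G(\phi_j(x))_{j\le K'}$, which has norm at most $C_A\lambda\sqrt K\le C_A\lambda n^{1/3}$, and take $p=6\kappa+12$. By Markov's inequality and a union bound over $\mathcal X_n$, the failure probability is at most $C_A/n$.

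Summing over $(k,v)$ gives a total of at most $C(\log n)/m+o(1)$, which proves the claim. By Markov's inequality we may also assume $\ell_n(\theta_{0,[D]})-\ell_n(\theta_0)\le N$. We work on these events and on that of \textbf{A2}. They give
\begin{equation}\label{cross}
|\ip Zh|\le C\sqrt{k\Delta},\qquad|\ip{HGZ}h|\le C\lambda\sqrt{k\Delta},\qquad\|\mu\|^2\le C(\Delta+v).
\end{equation}

\emph{Step 2: proof of \eqref{exp1}.} By \eqref{sup}, every $\vartheta\in V$ satisfies $\|\vartheta-\theta_0\|_\infty\le C_A/\log n$, and so does $\theta_{0,[D]}$. Put $\epsilon=\kappa(\log n)^{-1/2}+\rho_n=o(1)$. By \textbf{A2}, $\|\nabla R(\theta)\|\le\epsilon n\|\theta-\theta_0\|$ on $U$. Hence $|R(\vartheta)-R(\theta_{0,[D]})|\le\epsilon\Delta$. Now
\[
\ell_n(\vartheta)-\ell_n(\theta_{0,[D]})=\ip Zh-\tfrac12\|h\|_H^2+\tfrac12\|t_D\|_H^2+R(\vartheta)-R(\theta_{0,[D]}).
\]
Since $\|t_D\|^2\le N$ and $|\ell_n(\theta_{0,[D]})-\ell_n(\theta_0)|\le\kappa N$, we obtain \eqref{exp1}.

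\emph{Step 3: the Gaussian part.} Put
\[
\cU=\{z\in\RR^{K'}:\vartheta+z/\sqrt n\in U\},\qquad\tilde R(z)=R(\vartheta+z/\sqrt n)-R(\vartheta).
\]
Completing the square gives $\mathsf P\propto\1_\cU e^{\tilde R}Q$ and
\[
\log\cM(v)=\tfrac12\ip{Z-Hh}{G(Z-Hh)}-\tfrac12\sum_i\log(1+x_i)+\log E_Q[\1_\cU e^{\tilde R}].
\]
Here the $x_i\in[0,\kappa]$ are the eigenvalues of $\lambda\Lambda^{1/2}H'\Lambda^{1/2}$. Since $\tr(GH)=\sum_ix_i/(1+x_i)$, the first two terms equal $q-\Phi+X/2-\ip{HGZ}h$, where
\[
\Phi=\frac12\sum_i\Big(\log(1+x_i)-\frac{x_i}{1+x_i}\Big)=\frac12\sum_i\int_0^{x_i}\frac{s\,ds}{(1+s)^2}.
\]
Monotonicity of eigenvalues gives $\kappa^{-2}\lambda v\le\sum_ix_i^2\le2\kappa^2\lambda v$, and the stated bounds on $\Phi$ follow. In view of \eqref{cross}, it remains to control $\log E_Q[\1_\cU e^{\tilde R}]$ and $\mathsf W(\mathsf P,Q)$.

\emph{Step 4: the mean of the remainder.} Under $Q$ write $z=a+\zeta$, with $a=-GHh$, $\zeta=GZ+\zeta_0$ and $\zeta_0\sim N(0,G)$. We have $\|a\|\le\kappa\lambda\|h\|$. Since $\lambda\sqrt K\le\sqrt v\le\bar k^{1/2}$ and $\|h\|\le n^{1/4}$, \eqref{sup} gives $n^{-1/2}\|a\|_\infty\le C_A/\log n$. By \eqref{ev2} and the Gaussian maximal inequality on $\mathcal X_n$,
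\[
n^{-1}E_Q\|\zeta\|_\infty^2\le2\lambda^2/\log^2n+C_Av(\log n)/n.
\]
This is $o(1/\log n)$. Hence $0\in\cU$, $a\in\cU$ and $Q(\cU)\to1$. The same bound is also $o(\lambda^2)$, because $v\ge k\ge\sqrt K$ and \eqref{Kk} give
\[
\frac{v\log n}n=\lambda^2\,\frac{K^2\log n}{nv}\le\lambda^2\,\frac{K^{3/2}\log n}n\le\frac{\lambda^2}{\sqrt{\log n}}.
\]
Apply \textbf{A2} along segments in the convex set $\cU$. Use the first term of the minimum from $0$ to $a$, and the second term from $a$ to $z\in\cU$. This gives
\begin{align*}
|\tilde R(a)|&\le\epsilon\|a\|(\|h\|+\|a\|)=o(\lambda\Delta),\\
|\tilde R(z)-\tilde R(a)|&\le(\kappa n^{-1/2}\|\zeta\|_\infty+\rho_n)(\|h+a\|+\|\zeta\|)^2.
\end{align*}
We have $\rho_n=o(k/K)=o(\lambda)$ and $E_Q\|\zeta\|^4\le C_Av^2$. Let $Q_\cU=Q(\cdot\,|\,\cU)$. By Cauchy--Schwarz,
\begin{equation}\label{meanR}
E_{Q_\cU}|\tilde R|=o(\lambda\Delta+\lambda v).
\end{equation}

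\emph{Step 5: the fluctuations of the remainder.} We use an argument of Bobkov and G\"otze \cite{bobgot}. The measure $Q_\cU$ is the restriction to a convex set of a Gaussian law with covariance at most $\lambda I$. It therefore satisfies the logarithmic Sobolev inequality \cite{bobled}
\[
\KL(P\|Q_\cU)\le\frac\lambda2E_P\big\|\nabla\log(dP/dQ_\cU)\big\|^2.
\]
Put $J=\log E_{Q_\cU}e^{\lambda\|\nabla\tilde R\|^2}$. For $0<s\le1$ let $P_s\propto e^{s\tilde R}Q_\cU$, so that $P_1=\mathsf P$. The inequality above and the variational formula for the entropy give
\[
\KL(P_s\|Q_\cU)\le\frac{s^2}2E_{P_s}\lambda\|\nabla\tilde R\|^2\le\frac{s^2}2\big(\KL(P_s\|Q_\cU)+J\big).
\]
The entropy is finite because $\|\nabla\tilde R(z)\|\le\epsilon\|h+z\|$. Hence $\KL(P_s\|Q_\cU)\le s^2J$. The derivative of $s^{-1}\log E_{Q_\cU}e^{s\tilde R}$ equals $s^{-2}\KL(P_s\|Q_\cU)$, so
\[
0\le\log E_{Q_\cU}e^{\tilde R}-E_{Q_\cU}\tilde R\le J.
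\]
By the same gradient bound, \eqref{G} and \eqref{cross},
\[
J\le-\log Q(\cU)+2\epsilon^2\lambda\|h+\mu\|^2+\log Ee^{2\epsilon^2\lambda\|\zeta_0\|^2}=o(1+\lambda\Delta+\lambda v).
\]
Here we used that the last logarithm is at most $4\epsilon^2\lambda\tr G$. Together with \eqref{meanR}, this proves \eqref{exp2}. Finally, Talagrand's inequality \cite{talagrand} for a Gaussian law with covariance at most $\lambda I$ gives
\[
\mathsf W^2(\mathsf P,Q)\le2\lambda\KL(\mathsf P\|Q)\le2\lambda\big(J-\log Q(\cU)\big)=o(\Delta+v).
\]
This completes the proof of \eqref{exp3}.\qed

\subsection{Proof of Lemma \ref{lem:contr}}

\emph{Step 1: prior masses.} Let $k_*\le N$ attain the minimum that defines $\eps_n$. Put $d_j=|I_j|$, $T_j=n\|\theta_{0,I_j}\|^2$ and
\[
\Gamma=\sum_{I_j\subset\{1,\dots,k_*\}}\frac{d_j}2\log(1+T_j/d_j)\le N\log n.
\]
We show that, for $0<a\le1$ and all $k\in\cK$,
\begin{equation}\label{prior}
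\int e^{-a\Delta/2}d\pi_{|k}\le a^{-k_*/2}e^{-\Gamma},\qquad\pi_{|k_*}(\Delta\le2N)\ge e^{-\Gamma-5N}.
\end{equation}
The common factor $e^{-\Gamma}$ cancels in the posterior, which is why no logarithm is lost.

For the first bound, condition on the scales and set $s_j=0$ for blocks beyond $k$. With $w=1+as_j$, block $j$ contributes the factor
\[
w^{-d_j/2}e^{-aT_j/(2w)}\le(w+aT_j/d_j)^{-d_j/2}\le\min\big\{1,\ a^{-d_j/2}(1+T_j/d_j)^{-d_j/2}\big\}.
\]
Use the second term of the minimum for the blocks up to $k_*$, and the first term for the others.

For the second bound, choose admissible scales with $1+T_j/d_j\le s_j\le2(1+T_j/d_j)$. This choice has prior probability at least $e^{-m}$. Consider the ball $\{n\|\vartheta-\theta_{0,[k_*]}\|^2\le2k_*\}$, on which $\Delta\le2N$. It has mass at least $1/2$ under $N(\theta_{0,[k_*]},I/n)$. On this ball, the density of the conditional prior with respect to that law is at least
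\[
\prod_js_j^{-d_j/2}\exp\Big(-\sum_jT_j/s_j-2k_*\Big)\ge2^{-k_*/2}e^{-\Gamma-3k_*}.
\]
This proves \eqref{prior}.

\emph{Step 2: the integrated likelihood.} We have
\[
\tfrac12\|h\|_H^2-q=\tfrac12\min_{z\in\RR^{K'}}\big\{\|h+z\|_H^2+\ip z{(\lambda\Lambda)^{-1}z}\big\}\ge\frac\Delta{2(1+\kappa)}.
\]
So Lemma~\ref{lem:exp} gives, for $\vartheta\in V\cap\RR^k$ and $v\in\cV_k$,
\begin{align}
\ell_n(\vartheta)-\ell_n(\theta_0)+\log\cM(v)&\le-c\Delta+C(k+N),\label{up}\\
\ell_n(\vartheta)-\ell_n(\theta_0)+\log\cM(k)&\ge-C(\Delta+k+N).\label{low}
\end{align}
Write $\mathcal I(S)=\int_Se^{\ell_n(\theta)-\ell_n(\theta_0)}d\pi$. Note that $e^{-k}\le\pi(k)\le e^{m-k}$ and $|\cV_k|\le\log n$. Restricting to $k=v=k_*$ and using \eqref{prior} and \eqref{low}, we find that the total mass of $\mathcal I$ is at least
\begin{equation}\label{evidence}
e^{-\Gamma-CN}\ge e^{-CN\log n}.
\end{equation}

\emph{Step 3: the complement of $\cG$.} Choose $M_1\ge1$ so that $Ck\le c\Delta/2$ in \eqref{up} whenever $\Delta\ge M_1k$. For a large constant $M_2$, consider the four sets
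\begin{align*}
S_1&=\{\vartheta\notin V\},&S_3&=\{\vartheta\in V,\ \theta\in U,\ \Delta\ge M_1k,\ \Delta>M_2N\},\\
S_2&=\{\vartheta\in V,\ \theta\notin U\},&S_4&=\{\Delta\le M_1k,\ k>M_2N\}.
\end{align*}
They cover $\cG^c$ if $M=M_1M_2$. All the following bounds hold with probability tending to one.

By \textbf{A3}, $\mathcal I(S_1)\le e^{-\sqrt n/\log n}$.

On $S_2$ we have $\|\xi\|_\infty>\frac12(\log n)^{-1/2}$. Each $f_\xi(x)$ is conditionally Gaussian with variance at most $C_A\bar k/n$, so \eqref{basis} gives $\pi(S_2)\le e^{-\sqrt n}$. Since $E_{\theta_0}\mathcal I(S)\le\pi(S)$ for every $S$, Markov's inequality gives $\mathcal I(S_2)\le e^{-\sqrt n/2}$.

By \eqref{up} and \eqref{prior},
\[
\mathcal I(S_3)\le e^{CN-cM_2N/4}\max_k\int e^{-c\Delta/4}d\pi_{|k}\le e^{-\Gamma+CN-cM_2N/4}.
\]

On $S_4$ we have $1\le e^{k/2-\Delta/(2M_1)}$. By Markov's inequality and \eqref{prior},
\[
\mathcal I(S_4)\le e^N\pi(S_4)\le e^N\sum_{k>M_2N}e^{m-k/2}M_1^{k_*/2}e^{-\Gamma}\le e^{-\Gamma+CN-M_2N/2}.
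\]

Divide these four bounds by \eqref{evidence} and take $M_2$ large. This gives $\pi(\cG^c\,|\,\Y)\le Ce^{-N}$.

Finally, given the hyper-parameters, $\theta$ is a centred Gaussian vector of dimension at most $n$, with independent coordinates of variance at most $n+1$. Hence $\int_{\{\|\theta-\theta_0\|>n^2\}}\|\theta-\theta_0\|\,d\pi\le e^{-n}$. By Markov's inequality and \eqref{evidence}, the corresponding posterior integral is at most $e^{-n/4}$. Therefore
\[
E\big[\|\theta-\theta_0\|\1_{\cG^c}\,\big|\,\Y\big]\le Cn^2e^{-N}+e^{-n/4}\le n^{-2}.\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:v}}

Let $\gamma\in(0,1/4]$ be a constant depending on $\kappa$, chosen below. Since $\Var X\le C\lambda v$, the bound
\begin{equation}\label{Xfine}
|X|\le c_1\lambda\max(v,\gamma N)\qquad\text{for all }k\le MN,\ v\in\cV_k
\end{equation}
fails with probability at most
\[
\sum_{k\le MN}\sum_{v\in\cV_k}\frac{CK_k}{\max(v,\gamma N)^2}
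\le C\eta_n\sum_{k\le MN}\frac{k^2}{N^2}\Big(1+\log_+\frac Nk\Big)\le C\eta_n.
\]
The sums run over powers of two. We work on \eqref{Xfine} and on the event of Lemma~\ref{lem:exp}.

Fix $(k,\vartheta)$ with $k\le MN$ and $\Delta\le MN$. Given $(k,\vartheta)$ and $\theta\in U$, the posterior probability of $v$ is proportional to $\cM(v)$. Since $0\le q\le C\lambda\Delta$, \eqref{exp2} gives
\begin{equation}\label{two}
q-C_2\frac vK\big(\sqrt{kN}+v+\gamma N\big)-o(1)\le\log\cM(v)\le\frac vK(C_1N-c_1v)+o(1),
\end{equation}
where $C_1$ and $C_2$ do not depend on $\gamma$.

\emph{Large $v$.} By \eqref{two}, $\log\cM(k)\ge-CN^2/K-o(1)$. Take $M'\ge1$ large enough and recall that $K\le\eta_nM^2N^2$. Then for $v>M'N$,
\[
\cM(v)/\cM(k)\le2e^{-c_1v^2/(2K)}\le2e^{-c(v/N)^2/\eta_n}.
\]
Multiplying by $v/N$ and summing over powers of two gives the first assertion.

\emph{Small $v$.} Take $\delta=\min\{1/M,1/(32\kappa^4)\}$ and let $\theta_0\in\cT_n(\delta)$. Let $\gamma'\le\gamma^2$ be chosen below. If $k\ge\gamma'N$, then $v\ge\gamma'N$ and there is nothing to prove. So let $k<\gamma'N$. By the definition of $N$,
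\[
\Delta\ge nb(k)\ge N-k\ge N/2.
\]
Also $nb(k)\le\Delta\le N/\delta$, so $k\ge k_\delta$. By \eqref{tail} and monotonicity, $\|t_K\|^2=nb(K)\le\delta N$. Therefore
\[
\|(Hh)_{[K]}\|\ge\kappa^{-1}\|h_{[K]}\|-\kappa\|t_K\|\ge\kappa^{-1}\|h\|-2\kappa\|t_K\|\ge\frac{\sqrt{N/2}}{2\kappa}.
\]
By \eqref{G}, $q\ge c_2Nv/K$ with $c_2=1/(16\kappa^2(1+\kappa))$.

Next we check that $N\le4K$. This is clear if $K\ge\bar k$. Otherwise $\cK$ has an element in $[K,2K]$, so that $N\le\delta N+2K$. It follows that the power of two $v_*\in(\gamma N/2,\gamma N]$ belongs to $\cV_k$.

Now take $\gamma=\min\{1/4,c_2/(6C_2)\}$ and $\gamma'=\min\{\gamma^2,c_2\gamma/(8C_1)\}$. By \eqref{two},
\[
\log\cM(v_*)\ge\frac{c_2\gamma N^2}{4K}-o(1),\qquad
\log\cM(v)\le\frac{c_2\gamma N^2}{8K}+o(1)\quad(v<\gamma'N).
\]
There are at most $\log_2(N/k)$ values $v<\gamma'N$ in $\cV_k$, and $K\le\eta_nk^2$. Their total conditional posterior probability is thus at most
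\[
2\log_2(N/k)\,e^{-c(N/k)^2/\eta_n}\le Ce^{-c/(2\eta_n)}.
\]
Integrating over $(k,\vartheta)$ gives the second assertion.\qed

\appendix
\section{Proofs of the Propositions}

\subsection{Proof of Proposition \ref{prop:lower}}

Choose an integer $K\le\omega_nm^2$ with $K/m^2\to\infty$ and $mK^{2\beta_0}=o(n)$. For $\sigma\in\{-1,1\}^K$ put $\theta_\sigma=B\sqrt{m/(nK)}\,\sigma$. For large $n$ these vectors, and $0$, belong to the class to be covered. The chi-square divergence between the uniform mixture of the $P_{\theta_\sigma}$ and $P_0$ is
\[
\cosh(B^2m/K)^K-1\le e^{B^4m^2/(2K)}-1\to0.
\]
Hence, under $P_0$, the set $C_n$ contains some $\theta_\sigma$ with probability at least $1-\eps-o(1)$. It contains $0$ with probability at least $1-\eps-o(1)$. Since $\|\theta_\sigma\|=B\sqrt{m/n}$, the claim follows.\qed

\subsection{Proof of Proposition \ref{prop:concave}}

We use the notation of Section~\ref{sec:proof} and work on the event of Lemma~\ref{lem:exp}, which does not require \textbf{A3}. Put $\vartheta^*=\theta_{0,[\bar k]}$ and $\Delta'=\sqrt n/\log n$. Then $\bar k$, $N$ and $nb(\bar k)$ are all $o(\Delta')$.

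Given $\vartheta\in\RR^{\bar k}\setminus V$, let $\vartheta'$ be the point of the segment $[\vartheta^*,\vartheta]$ with $n\|\vartheta'-\vartheta^*\|^2=\Delta'$. Then $\vartheta^*,\vartheta'\in V$, and $\vartheta-\vartheta'=s(\vartheta'-\vartheta^*)$ with $s\ge\frac12\sqrt{\log n}$. By \eqref{exp1} with $k=\bar k$,
\[
\ell_n(\vartheta')-\ell_n(\theta_0)\le-c\Delta',\qquad\ell_n(\vartheta^*)-\ell_n(\theta_0)=o(\Delta').
\]
By concavity, $\ip{\nabla\ell_n(\vartheta')}{\vartheta'-\vartheta^*}\le\ell_n(\vartheta')-\ell_n(\vartheta^*)\le-c\Delta'/2$. Using concavity once more,
\[
\ell_n(\vartheta+\xi)-\ell_n(\theta_0)\le-cs\Delta'/2+\ip{\nabla\ell_n(\vartheta')}\xi.
\]
By \textbf{A2}, $n^{-1/2}\nabla\ell_n(\vartheta')=Z+y$ with $\|y\|^2\le C\Delta'$. Hence, for all $(k,v)$, \eqref{G} and \eqref{ev1} give
\[
\log\int e^{\ip{\nabla\ell_n(\vartheta')}\xi}d\pi(\xi\,|\,k,v)\le(1+\kappa)\ip Z{GZ}+\|y\|^2\le C_A\bar k+C\Delta'.
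\]
So the integral in \textbf{A3} is at most $\exp(-c\Delta'\sqrt{\log n}/5)$, which is below $e^{-\Delta'}$.\qed

\subsection{Proof of Proposition \ref{prop:models}}

Write $\phi(x)=(\phi_j(x))_j$. Up to a term free of $\theta$, each log-likelihood has the form $\ell_n(\theta)=\ip S\theta-n\psi(\theta)$ with $\psi$ convex. In regression and classification, $S=\sum_iY_i\phi(x_i)$ and
\[
\psi(\theta)=\frac1{2n}\sum_if_\theta(x_i)^2,\qquad\text{respectively}\qquad\psi(\theta)=\frac1n\sum_i\log(1+e^{f_\theta(x_i)}).
\]
In density estimation, $S=\sum_i\phi(Y_i)$ and $\psi(\theta)=\log\int e^{f_\theta}$.

By \eqref{sup}, $f_\theta$ is uniformly bounded on $\{\|\theta-\theta_0\|_\infty\le1\}$. We claim that on this set, for a large enough $\kappa$,
\begin{equation}\label{psi}
\kappa^{-1}\|a\|^2\le\nabla^2\psi(\theta)[a,a]\le\kappa\|a\|^2,\qquad
|\nabla^3\psi(\theta)[a,a',a'']|\le\kappa\|a\|_\infty\|a'\|\|a''\|.
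\end{equation}
In regression this is the design condition, and $\nabla^3\psi=0$. In classification, the two derivatives are the design averages of $q_\theta(1-q_\theta)f_a^2$ and of $q_\theta(1-q_\theta)(1-2q_\theta)f_af_{a'}f_{a''}$. The factor $q_\theta(1-q_\theta)$ is bounded away from zero, so \eqref{psi} follows from the design condition. In density estimation, the second derivative is $\min_t\int(f_a-t)^2p_\theta$. By orthonormality it lies between $(\inf p_\theta)\|a\|^2$ and $(\sup p_\theta)\|a\|^2$. The third derivative is the joint third central moment of $f_a,f_{a'},f_{a''}$ under $p_\theta$. It is at most $2(\sup p_\theta)\|a\|_\infty\|a'\|\|a''\|$ in absolute value. This proves \eqref{psi}.

Take $H=\nabla^2\psi(\theta_0)$, extended by the identity when the parameter space is $\RR^n$. Let $W_i$ consist of the first $D$ coordinates of the centred $i$th summand of $S$. By \eqref{basis}, $\|W_{i,[k]}\|$ is at most $\sqrt{\kappa k}$ times a bounded variable, or times the absolute value of a standard normal variable. This gives \textbf{A1}.

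For $\theta=\theta_0+u\in U$, Taylor's formula gives
\[
\ip{\nabla R(\theta)}a=-n\int_0^1(1-s)\nabla^3\psi(\theta_0+su)[u,u,a]\,ds.
\]
By \eqref{psi} and the symmetry of $\nabla^3\psi$, the gradient bound in \textbf{A2} holds with $\rho_n=0$. Further, $\ell_n(\theta_{0,[D]})-\ell_n(\theta_0)$ has mean at least $-\kappa nb(D)/2$ and variance at most $\kappa nb(D)$. Since $b(D)\le\eps_n^2$ and $n\eps_n^2\to\infty$, Chebyshev's inequality completes \textbf{A2}. Proposition~\ref{prop:concave} then gives \textbf{A3}.

Assumption \textbf{A4} is the design condition in regression. In classification it follows from the design condition and the mean value theorem. For densities bounded above and below, the Hellinger distance is equivalent to the $L_2$-distance between their logarithms, and
\[
\int(\log p_\theta-\log p_{\theta'})^2=\|\theta-\theta'\|^2+(\psi(\theta)-\psi(\theta'))^2.
\]
By Bessel's inequality $\|\nabla\psi(\theta)\|\le(\int p_\theta^2)^{1/2}$, which is bounded on $\{\|\theta-\theta_0\|_\infty\le1\}$. So the right side is of the order of $\|\theta-\theta'\|^2$, and \textbf{A4} follows.\qed

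\begin{thebibliography}{99}\small
\bibitem{aronow} P. M. Aronow and P. Lopatto (2026). Adaptive confidence sets for binary regression without design smoothness. arXiv:2608.01309.
\bibitem{baraud} Y. Baraud (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.} 32, 528--551.
\bibitem{belitser} E. Belitser (2017). On coverage and local radial rates of credible sets. \emph{Ann. Statist.} 45, 1124--1151.
\bibitem{belnur} E. Belitser and N. Nurushev (2020). Needles and straw in a haystack: robust confidence for possibly sparse sequences. \emph{Bernoulli} 26, 191--225.
\bibitem{bobgot} S. G. Bobkov and F. G\"otze (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1--28.
\bibitem{bobled} S. G. Bobkov and M. Ledoux (2000). From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10, 1028--1052.
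\bibitem{bullnickl} A. D. Bull and R. Nickl (2013). Adaptive confidence sets in $L^2$. \emph{Probab. Theory Related Fields} 156, 889--919.
\bibitem{cailow} T. T. Cai and M. G. Low (2006). Adaptive confidence balls. \emph{Ann. Statist.} 34, 202--228.
\bibitem{cox} D. D. Cox (1993). An analysis of Bayesian inference for nonparametric regression. \emph{Ann. Statist.} 21, 903--923.
\bibitem{freedman} D. Freedman (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \emph{Ann. Statist.} 27, 1119--1140.
\bibitem{gaozhou} C. Gao and H. H. Zhou (2016). Rate exact Bayesian adaptation with modified block priors. \emph{Ann. Statist.} 44, 318--345.
\bibitem{li} K.-C. Li (1989). Honest confidence regions for nonparametric regression. \emph{Ann. Statist.} 17, 1001--1008.
\bibitem{mukherjee} R. Mukherjee and S. Sen (2018). Optimal adaptive inference in random design binary regression. \emph{Bernoulli} 24, 699--739.
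\bibitem{nicklszabo} R. Nickl and B. Szab\'o (2016). A sharp adaptive confidence ball for self-similar functions. \emph{Stochastic Process. Appl.} 126, 3913--3934.
\bibitem{rvdv} J. Robins and A. van der Vaart (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.} 34, 229--253.
\bibitem{rousseau} J. Rousseau (2015). Discussion of ``Frequentist coverage of adaptive nonparametric Bayesian credible sets''. \emph{Ann. Statist.} 43, 1444--1447.
\bibitem{RS} J. Rousseau and B. Szab\'o (2020). Asymptotic frequentist coverage properties of Bayesian credible sets for sieve priors. \emph{Ann. Statist.} 48, 2155--2179. arXiv:1609.05067.
\bibitem{svz} B. Szab\'o, A. W. van der Vaart and J. H. van Zanten (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. \emph{Ann. Statist.} 43, 1391--1428.
\bibitem{svzhonest} B. Szab\'o, A. W. van der Vaart and J. H. van Zanten (2015). Honest Bayesian confidence sets for the $L^2$-norm. \emph{J. Statist. Plann. Inference} 166, 36--51.
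\bibitem{talagrand} M. Talagrand (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 587--600.
\end{thebibliography}

\end{document}
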